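\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,tikz}
\usepackage[font=footnotesize]{caption}
\usepackage{hyperref}
\def\diam{\mathrm{diam}}
\def\H{\mathcal{H}}
\def\R{\mathcal{R}}
\def\Z{\mathbb{Z}}
\def\vph{\varphi}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{thmA}{Theorem}
\newtheorem*{keylem}{Key Lemma}
\newtheorem*{obs}{Observation}

\begin{document}
\title{Correspondence Recoloring of Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $d$-degenerate graph on $n$ vertices. Cereceda conjectured that,
with $d+2$ colors, any two colorings of $G$ are joined by $O(n^2)$
single-vertex recolorings. Bartier et al.\ conjectured that, with $d+3$ colors,
$O(n)$ recolorings suffice. We show that both statements are false for
correspondence coloring. The number of recolorings needed can be
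(i)~$2^{\Omega(n)}$ with $d+2$ colors, for every $d\ge 3$, even when $G$ is
chordal, and (ii)~$n^{\Omega(\log d)}$ with $d+s$ colors, for every fixed
$s\ge2$ and all large $d$. Part~(i) also shows that the polynomial bound of
Bousquet and Heinrich does not extend to correspondence coloring. For ordinary
coloring, we settle neither conjecture.
\end{abstract}

\section{Introduction}

Suppose we are given two proper $k$-colorings of a graph $G$. We would like to
turn one into the other by changing the color of one vertex at a time, never
giving adjacent vertices the same color. Can this be done? And how many steps
might we need? These are questions about the connectivity and the diameter of the
\emph{recoloring graph}, which has a node for each coloring and an edge for each
allowed step.

We study them for correspondence coloring, the generalization of list coloring
introduced by Dvo\v{r}\'{a}k and Postle~\cite{DP}. (Standard definitions are
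collected at the end of Section~\ref{prelims-sec}.) A \emph{cover} $\H$ of $G$
gives each vertex $v$ a list $L(v)$ of colors, and gives each edge $vw$ a
matching, not necessarily perfect, between $L(v)$ and $L(w)$. The cover is
\emph{$k$-fold} if every list has size $k$. An \emph{$\H$-coloring} chooses a
color from each list, so that on no edge are the two chosen colors matched. When
every edge matches equal colors, this is list coloring. We write $\R_{\H}(G)$ for
the graph whose nodes are the $\H$-colorings, with two of them adjacent if they
differ at exactly one vertex.

Let $G$ be $d$-degenerate, with $n$ vertices. An easy induction, which we recall
in Section~\ref{prelims-sec}, shows that $\R_{\H}(G)$ is connected for every
$k$-fold cover with $k\ge d+2$. The same induction bounds its diameter by $2^n$,
by $O(n^2)$ if $k\ge 2d+1$, and by $O_d(n)$ if $k\ge 2d+2$. For ordinary
coloring, far fewer colors are expected to suffice. Cereceda
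\cite[Conjecture~5.21]{cereceda} conjectured that the diameter is $O(n^2)$
whenever $k\ge d+2$, and Bartier et al.~\cite{BBFHMP} conjectured that it is
$O(n)$ whenever $k\ge d+3$. These are two of the main open problems on recoloring
sparse graphs; see~\cite{CWY} for a recent account.

Many recoloring arguments only count the colors that are unavailable at a vertex,
so they apply to covers without change. For instance, Cranston~\cite{cranston}
notes that this is true of all his proofs of linear bounds for sparse graphs. So
it is natural to hope that the two conjectures hold for covers, and can be proved
by arguments of this kind. Our two main results show otherwise.

\begin{thmA}
\label{thm1A}
Fix $d\ge 3$ and $n\ge d+36$, with $n-d$ divisible by $18$. Some $d$-tree $G$ on
$n$ vertices has a $(d+2)$-fold cover $\H$ such that $\R_{\H}(G)$ is connected
and has diameter at least $3^{(n-d)/18}$. When $d=3$, we can take $G$ to be
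planar, with maximum degree at most $20$.
\end{thmA}

\begin{thmA}
\label{thm2A}
For each integer $s\ge 2$ there is $\varepsilon_s>0$ such that the following holds
for all sufficiently large $d$, and all $n$ sufficiently large in terms of $d$.
Some $d$-degenerate graph $G$ on $n$ vertices has a $(d+s)$-fold cover $\H$ such
that $\R_{\H}(G)$ is connected and has diameter at least
$n^{\varepsilon_s\log d}$.
\end{thmA}

By Theorem~\ref{thm1A}, for each $d\ge 3$ the largest diameter with $d+2$ colors
is $2^{\Theta(n)}$. So for covers the easy induction is optimal, up to the
constant in the exponent. By Theorem~\ref{thm2A}, no constant number of extra
colors rescues either conjecture, even if we replace ``linear'' or ``quadratic''
by any fixed power of $n$. Neither theorem is a counterexample for ordinary
coloring or for list coloring. But together they show that a proof of either
conjecture must use some fact that fails for covers. We next compare them with
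earlier work.

For ordinary coloring, connectivity when $k\ge d+2$ is due to Dyer et
al.~\cite{DFFV}; see also~\cite{cereceda}. The quadratic bound when $k\ge 2d+1$
is due to Cereceda~\cite{cereceda}, and the linear bound when $k\ge 2d+2$ to
Bousquet and Perarnau~\cite{BP}. Bousquet and Heinrich~\cite{BH} proved the bound
$O_d(n^{d+1})$ for all $k\ge d+2$, and a quadratic bound when $k\ge 3(d+1)/2$.
Cereceda's conjecture is known for chordal graphs~\cite{BJLPP}, and the diameter
is also $O(n^2)$ whenever $k$ exceeds the treewidth by at least~2~\cite{BB}. Since
a $d$-tree is chordal and has treewidth $d$, Theorem~\ref{thm1A} shows that, with
$d+2$ colors, none of the bounds in~\cite{BH,BJLPP,BB} extends to covers. Stronger
upper bounds hold if we restrict the maximum average degree, rather than the
degeneracy~\cite{BP,feghali,cranston,ZL,CWY}.

Much less is known about lower bounds. Bonsma and Cereceda~\cite{BC} found
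colorings at superpolynomial distance, but their graphs are not
$(k-2)$-degenerate. When $k\ge d+2$, the best lower bound that we know of, for
colorings, lists, or covers, is the quadratic one of Bonamy et al.~\cite{BJLPP}.
The diameter of $\R_{\H}(G)$ for covers was studied by Cambie, Cames van
Batenburg, and Cranston~\cite{CCC}, mainly when lists are larger than degrees.
For the more general problem of reconfiguring independent transversals, Cames van
Batenburg et al.~\cite{CHKW} recently found components of at least quadratic
diameter.

Both of our proofs build the graph in stages, so that each stage is forced to be
more active than the one before. To prove Theorem~\ref{thm1A}, we use the height
function of a 3-colored path, as in~\cite{CvdHJ,BJLPP}. Our new idea is that two
consecutive steps in one stage can force a path in the next stage to reverse its
slope. With $d+3$ or more colors no such rigidity is available, so the proof of
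Theorem~\ref{thm2A} is quite different. It combines a pigeonhole gadget with
random matchings and a union bound over colorings. The latter is a standard way to
build hard covers; see~\cite{bernshteyn}.

\section{Preliminaries}
\label{prelims-sec}

If an edge $vw$ matches $a\in L(v)$ with $b\in L(w)$, then color $a$ at $v$
\emph{blocks} color $b$ at $w$. A \emph{recoloring sequence} is a walk
$\vph_0,\vph_1,\ldots$ in $\R_{\H}(G)$, and its \emph{steps} are the changes from
$\vph_{i-1}$ to $\vph_i$. A \emph{window} is a set of consecutive steps. Both of
our lower bounds rest on the following fact, which holds because a step changes
only one vertex.

\begin{obs}
If a step recolors $v$ from $a$ to $a'$, then the color of each neighbor of $v$,
which is the same before and after the step, is blocked by neither $a$ nor $a'$.
\end{obs}

We need upper bounds only to know that our recoloring graphs are connected, and to
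measure how sharp Theorem~\ref{thm1A} is. They come from the following lemma
of~\cite{BBFHMP}. Its extension to covers is noted in~\cite{cranston}.

\begin{keylem}
Fix a cover $\H$ of $G$, two $\H$-colorings $\alpha$ and $\beta$, and a vertex $v$
with $r:=|L(v)|-d(v)-1\ge1$. Suppose that some recoloring sequence of $G-v$ leads
from the restriction of $\alpha$ to the restriction of $\beta$, and has $t$ steps
that recolor neighbors of $v$. Then it extends to a sequence from $\alpha$ to
$\beta$ that recolors $v$ at most $\lceil t/r\rceil+1$ times.
\end{keylem}

\begin{proof}
Split these $t$ steps into $\lceil t/r\rceil$ consecutive batches, each of size at
most $r$. During one batch, the neighbors of $v$ block at most $d(v)+r$ colors of
$L(v)$ in total. Just before the batch, give $v$ some other color. At the very
end, give $v$ the color $\beta(v)$.
\end{proof}

Let $v_1,\ldots,v_n$ be an ordering of $V(G)$ in which each vertex has at most $d$
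earlier neighbors, and let $\H$ be a $k$-fold cover. We apply the Key Lemma to
$v_1,\ldots,v_n$ in turn. If $k\ge d+2$, then $v_i$ is recolored at most $2^{i-1}$
times. If $k\ge 2d+1$, then it is recolored at most $i$ times. And if $k\ge 2d+2$,
then it is recolored at most $d+1$ times. This proves the bounds quoted in the
introduction. In particular, the recoloring graphs in Theorems~\ref{thm1A}
and~\ref{thm2A} are automatically connected, and we do not mention this again.

We end the section with the remaining definitions. All graphs are finite and
simple, and $d(v)$ is the degree of $v$. A graph is \emph{$d$-degenerate} if its
vertices can be ordered so that each has at most $d$ earlier neighbors. A
\emph{$d$-tree} is a graph built from $K_d$ by repeatedly adding a vertex whose
neighborhood is a clique of size $d$; it is chordal and $d$-degenerate. Given an
ordering of $V(G)$, a cover has \emph{surplus $s$} if, for each vertex $v$, the
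size of $L(v)$ exceeds the number of earlier neighbors of $v$ by at least $s$.
When $s\ge1$, every coloring of an initial segment of the ordering extends
greedily to an $\H$-coloring of $G$. An edge has the \emph{identity matching} if
it matches precisely the pairs of equal colors.

\section{\texorpdfstring{$d$-Trees: Lists of Size $d+2$}{d-Trees: Lists of Size d+2}}
\label{tree-sec}

In this section we prove Theorem~\ref{thm1A}. We first describe a graph $G_h$ and
its cover. Two lemmas then show that each stage of $G_h$ triples the number of
steps. The graph in the theorem consists of two copies of $G_h$.

Fix $d\ge3$ and $h\ge1$. Begin with a clique
$K:=\{x_0,y_0,w_0,u_1,\ldots,u_{d-3}\}$. For each $t$ from $0$ to $h$, add
\emph{stage $t$} as follows; see Figure~\ref{stage-fig}. Let $v^t_0:=w_t$. For
each $i$ from $1$ to $9$, add a vertex $v^t_i$ adjacent to $v^t_{i-1}$, $x_t$,
$y_t$, and all of $u_1,\ldots,u_{d-3}$. Then let
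\[
x_{t+1}:=v^t_8,\qquad y_{t+1}:=v^t_9,\qquad w_{t+1}:=x_t .
\]
These three vertices form a triangle, so the resulting graph $G_h$ is a $d$-tree.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[thick, scale=.85]
\tikzstyle{uStyle}=[shape=circle, minimum size=4.5pt, inner sep=0pt, draw,
fill=white, semithick]
\node[uStyle, label=above:{\footnotesize $x_t=w_{t+1}$}] (x) at (4.5,2) {};
\node[uStyle, label=below:{\footnotesize $y_t$}] (y) at (4.5,-2) {};
\foreach \i in {0,...,9}{
  \node[uStyle] (v\i) at (\i,0) {};
  \draw[thin] (x) -- (v\i) -- (y);}
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5,5/6,6/7,7/8,8/9}
  \draw (v\i) -- (v\j);
\draw[thin] (x) .. controls (13.5,2) and (13.5,-2) .. (y);
\node[left] at (-.1,0) {\footnotesize $w_t=v^t_0$};
\node[right] at (9.1,0) {\footnotesize $v^t_9=y_{t+1}$};
\end{tikzpicture}
\caption{Stage $t$ when $d=3$. The next stage is drawn inside the face bounded by
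$x_t$, $v^t_8$, and $v^t_9$.\label{stage-fig}}
\end{figure}

Every list is $\Z_3\cup\{p,q,\infty_1,\ldots,\infty_{d-3}\}$, which has size
$d+2$. Every edge has the identity matching, apart from the edges below. For these
we list all matched pairs. Here $1\le t\le h$ and $1\le i\le 9$, and colors in
$\Z_3$ are read modulo~3.
\begin{enumerate}
\item[(M1)] Color $0$ at $x_t$ blocks $p$ at $v^t_i$, and color $2$ at $x_t$
blocks $i+1$ at $v^t_i$.
\item[(M2)] Color $1$ at $y_t$ blocks $q$ at $v^t_i$, and color $2$ at $y_t$
blocks $-i-1$ at $v^t_i$.
\item[(M3)] Color $p$ at $w_1$ blocks $0$ at $v^1_1$.
\end{enumerate}

A coloring is \emph{$t$-ready} if each $u_j$ has color $\infty_j$ and the colors
of $(x_t,y_t,w_t)$ are
\[
(p,q,0)\ \text{ if } t=0,\qquad (0,1,p)\ \text{ if } t=1,\qquad
(0,1,0)\ \text{ if } t\ge2 .
\]
In each case, a $t$-ready coloring $\vph$ gives $v^t_1,\ldots,v^t_9$ colors in
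$\Z_3$, with consecutive colors distinct and with $\vph(v^t_1)\ne0$. So there are
unique integers $\eta_0,\ldots,\eta_9$, called \emph{heights}, such that
$\eta_0=0$ and, for each $i\ge 1$,
\[
|\eta_i-\eta_{i-1}|=1\qquad\text{and}\qquad \eta_i\equiv\vph(v^t_i)\pmod 3 .
\]
Let $\sigma_t(\vph):=\eta_8+\eta_9$. Note that $\sigma_t(\vph)$ is odd.

\begin{lem}
\label{height-lem}
(a) If two $t$-ready colorings differ at one vertex, then their values of
$\sigma_t$ differ by at most $2$.
(b) Let $\vph$ be $t$-ready and let $r$ be an integer. If $\sigma_t(\vph)$ equals
$12r+3$, $12r+1$, or $12r-1$, then the colors of $(x_{t+1},y_{t+1})$ are $(2,1)$,
$(0,1)$, or $(0,2)$, respectively.
\end{lem}

\begin{proof}
(a) The heights can change only if the colorings differ at some $v^t_i$ with
$i\ge1$. If $i=9$, then only $\eta_9$ changes, and it changes by $2$. Suppose that
$i\le8$. The residues of $\eta_{i-1}$ and $\eta_{i+1}$ modulo 3 avoid both colors
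of $v^t_i$, so they are equal. Since $|\eta_{i+1}-\eta_{i-1}|\le2$, we get
$\eta_{i+1}=\eta_{i-1}$ in both colorings. So only $\eta_i$ changes, and again it
changes by~$2$.

(b) The heights $\eta_8$ and $\eta_9$ are consecutive integers, and $\eta_8$ is
even. So in the three cases $(\eta_8,\eta_9)$ equals $(6r+2,6r+1)$, $(6r,6r+1)$,
and $(6r,6r-1)$.
\end{proof}

Fix a recoloring sequence $\vph_0,\vph_1,\ldots$ of $G_h$. A \emph{$t$-sweep} is a
run $\vph_a,\ldots,\vph_b$ of consecutive $t$-ready colorings with
$\sigma_t(\vph_a)=17$ and $\sigma_t(\vph_b)=-17$.

\begin{lem}
\label{sweep-lem}
Fix $t<h$ and an integer $r$. Suppose that a run of consecutive $t$-ready colorings
starts with $\sigma_t\ge 12r+3$ and ends with $\sigma_t\le12r-1$. Then the run
contains a $(t+1)$-sweep, throughout which $\sigma_t=12r+1$.
\end{lem}

\begin{proof}
By Lemma~\ref{height-lem}(a), we can let $\vph_{b+1}$ be the first coloring in the
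run with $\sigma_t=12r-1$, and let $\vph_{a-1}$ be the last one before it with
$\sigma_t=12r+3$. Now $a\le b$, and each of $\vph_a,\ldots,\vph_b$ has
$\sigma_t=12r+1$. In these colorings $(x_{t+1},y_{t+1})$ is colored $(0,1)$, by
Lemma~\ref{height-lem}(b). Also $w_{t+1}=x_t$ has color $p$ if $t=0$, and color $0$
otherwise. So $\vph_a,\ldots,\vph_b$ are all $(t+1)$-ready.

Write $v_i$ for $v^{t+1}_i$. By Lemma~\ref{height-lem}(b), the step from
$\vph_{a-1}$ to $\vph_a$ recolors $x_{t+1}$ from $2$ to $0$. So the Observation
and (M1) give $\vph_a(v_i)\ne i+1$ for each $i\ge1$. Since $\vph_a(v_1)\ne0$, we
get $\vph_a(v_1)=1$. If $i\ge2$ and $\vph_a(v_{i-1})=i-1$, then $v_i$ avoids both
$i-1$ and $i+1$, so $\vph_a(v_i)=i$. Thus the heights in stage $t+1$ are
$0,1,\ldots,9$, and $\sigma_{t+1}(\vph_a)=17$.

Similarly, the step from $\vph_b$ to $\vph_{b+1}$ recolors $y_{t+1}$ from $1$ to
$2$. So (M2) gives $\vph_b(v_i)\ne -i-1$ for each $i\ge1$, and the same induction
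gives $\vph_b(v_i)=-i$. Thus $\sigma_{t+1}(\vph_b)=-17$.
\end{proof}

\begin{thm}
\label{thm1}
Fix $d\ge 3$ and $n\ge d+36$, with $n-d$ divisible by $18$. Some $d$-tree $G$ on
$n$ vertices has a $(d+2)$-fold cover $\H$ with
$\diam(\R_{\H}(G))\ge3^{(n-d)/18}$. When $d=3$, we can take $G$ to be planar, with
maximum degree at most $20$.
\end{thm}

\begin{proof}
Define $h$ by $n=d+18(h+1)$. Let $\alpha$ be a $0$-ready coloring of $G_h$ with
$\alpha(v^0_i)=i \bmod 3$ for each $i$; we color the later stages greedily. So
$\sigma_0(\alpha)=17$.

Consider a recoloring sequence of $G_h$ that starts at $\alpha$ and recolors some
vertex of $K$. Let $z$ be the first vertex of $K$ to be recolored, and suppose that
$z\ne w_0$. We claim that the sequence has at least $3^{h+1}$ steps.

All colorings before $z$ is first recolored are $0$-ready. The new color $c$ of $z$
is unused on $K$, so $c\in\{1,2\}$. Since $z\ne w_0$, identity matchings join $z$ to
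all of $v^0_1,\ldots,v^0_9$. By the Observation, none of these vertices has color
$c$ just before $z$ is recolored. At that time the path $v^0_0\cdots v^0_9$
alternates between $0$ and one other color, so $\sigma_0=\pm1$. Now
Lemma~\ref{sweep-lem}, with $r=1$, gives a $1$-sweep. Whenever $1\le t<h$, we can
apply Lemma~\ref{sweep-lem} to a $t$-sweep with each $r\in\{1,0,-1\}$. This gives
three $(t+1)$-sweeps inside it. They are disjoint, since they have different values
of $\sigma_t$. So the sequence contains $3^{h-1}$ disjoint $h$-sweeps. Each has at
least 17 steps, by Lemma~\ref{height-lem}(a). This proves the claim.

To remove the assumption that $z\ne w_0$, take a second copy of $G_h$, of its
cover, and of $\alpha$. In this copy, exchange the names of colors $0$ and $p$
everywhere. Form $G$ by gluing the copies along $K$, identifying $x_0$ in each copy
with $w_0$ in the other, and identifying each other vertex of $K$ with its own
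copy. On $K$ the two covers agree, and so do the two colorings. So $G$ is a $d$-tree
on $n$ vertices with a $(d+2)$-fold cover $\H$ and an $\H$-coloring, which we again
call $\alpha$. Let $\beta$ be an $\H$-coloring that differs from $\alpha$ on $K$;
one exists by greedy coloring. In any sequence from $\alpha$ to $\beta$, the first
vertex of $K$ to be recolored plays the role of $w_0$ in at most one copy. Applying
the claim to the other copy, we see that the sequence has at least
$3^{h+1}=3^{(n-d)/18}$ steps.

Finally, let $d=3$. Draw one copy of $G_h$ inside the triangle $K$ and the other
outside it. Each new vertex can be placed in the triangular face bounded by its
three earlier neighbors, so $G$ is planar. The vertex $y_0$ has degree $2+9+9=20$,
and every other vertex has degree at most 14.
\end{proof}

The proof departs from list coloring in (M1) and (M2), where one color of $x_t$ or
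$y_t$ blocks different colors at different places along the path. If instead it
blocked the same color everywhere, then the path would be forced to alternate
between two colors, and its heights would stay near~$0$. Note also that each vertex
of the path needs both $x_t$ and $y_t$ as neighbors. This is why we require
$d\ge3$. We do not know whether Theorem~\ref{thm1} holds when $d=2$.

\section{\texorpdfstring{$d$-Degenerate Graphs: Lists of Size $d+s$}{d-Degenerate Graphs: Lists of Size d+s}}
\label{surplus-sec}

This section is devoted to the following result.

\begin{thm}
\label{thm2}
For each integer $s\ge 2$ there is $\varepsilon_s>0$ such that the following holds
for all sufficiently large $d$, and all $n$ sufficiently large in terms of $d$.
Some $d$-degenerate graph $G$ on $n$ vertices has a $(d+s)$-fold cover $\H$ with
$\diam(\R_{\H}(G))\ge n^{\varepsilon_s\log d}$.
\end{thm}

Fix $s\ge2$, and let $k:=d+s$. Until Section~\ref{padding-sec}, we allow lists of
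any size up to $k$, and require only that our covers have surplus $s$. New vertices
are always placed at the end of the ordering. We will build a sequence of layers.
Each layer is $B$ times larger than the previous one, where $B$ depends only on
$s$. But it is busy $A$ times as often, where $A$ is a power of $d$. So $h$ layers
use roughly $B^h$ vertices and force $A^h$ steps.

Since the proof is longer than the last one, we split it into three parts: a gadget
that forces a recoloring, the construction of one layer from the previous one, and
a way to give all lists the same size.

\subsection{The Gadget}
\label{gadget-sec}

Suppose we have an ordered graph with a cover of surplus $s$. To specify a
\emph{gadget}, we choose the following.
\begin{enumerate}
\item[(a)] Positive integers $\ell$ and $t$ with $t+s-1\le\ell$, and disjoint sets
$P_1,\ldots,P_s$, each of $\ell$ colors.
\item[(b)] Disjoint sets $Y_1,\ldots,Y_s$, each of $t$ existing vertices, called
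\emph{inputs}.
\item[(c)] For each $i$ and each $y\in Y_i$, an injection $f_y$ from a subset of
$L(y)$ to $P_i$.
\end{enumerate}
For each $i$, we add a (possibly empty) clique $F_i$ of $\ell-t-s+1$ new vertices,
each with list $P_i$ and each adjacent to all of $Y_i$. We then add a clique $T$ of
$(s-1)^2$ new vertices, the \emph{top} of the gadget. Each vertex of $T$ has list
$P_1\cup\cdots\cup P_s$ and is adjacent to all of every $F_i$ and every $Y_i$. Edges
between new vertices have the identity matching. On each edge from an input $y$ to a
new vertex, color $c$ at $y$ blocks $f_y(c)$, whenever this is defined.

A step is \emph{tight for $Y_i$} if it recolors some $y\in Y_i$, say from $c$ to
$c'$, and the following $t+1$ colors are all defined and distinct: $f_y(c)$,
$f_y(c')$, and, for each $z\in Y_i\setminus\{y\}$, the image under $f_z$ of the
current color of $z$.

\begin{lem}
\label{gadget-lem}
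A gadget has at most $s\ell$ new vertices, and adding it preserves surplus $s$. If a
window contains a tight step for each of $Y_1,\ldots,Y_s$, then it contains a step
that recolors a vertex of $T$.
\end{lem}

\begin{proof}
The number of new vertices is $s(\ell-t-s+1)+(s-1)^2\le s\ell$. A vertex of $F_i$
has $\ell$ colors and at most $t+(\ell-t-s)=\ell-s$ earlier neighbors. A vertex of
$T$ has $s\ell$ colors and at most $s(\ell-s+1)+(s-1)^2-1=s\ell-s$ earlier
neighbors. So the surplus is preserved.

Suppose that $T$ keeps its coloring throughout the window, and consider a tight step
for $Y_i$. By the Observation, the vertices of $F_i\cup T$ avoid $t+1$ colors of
$P_i$ at this step. They form a clique with identity matchings, so at most
$\ell-t-1$ of them have colors in $P_i$. All vertices of $F_i$ do, so at most $s-2$
vertices of $T$ do. Summing over $i$ gives $(s-1)^2=|T|\le s(s-2)$, a contradiction.
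\end{proof}

\subsection{Layers}
\label{layer-sec}

We now fix the parameters. Two of them depend only on $s$:
\[
b:=(s-1)^2\left((s-1)^2\binom{2s^2}{2}\right)^{s}
\qquad\text{and}\qquad B:=12b+6 .
\]
Let $m$ be the largest multiple of $2s$ with $sm\le k$. Let
$j:=\lceil m^{1/4}\rceil$ and $A:=\lfloor m^{1/5}\rfloor$. Since $d$ is large in
terms of $s$, we may assume that $A\ge d^{1/6}$, that $m$ is at least each of
$jb+s$, $sj$, $s^2$, and $2A$, and that
\begin{equation}
\label{large-eq}
m>2^{sB}\qquad\text{and}\qquad
s\left(e^{-j/(4A)}+\frac{2j^2b^2}{m}\right)\le m^{-1/3}.
\end{equation}

A \emph{layer of width $N$} is a collection of $N$ disjoint vertex sets, called
\emph{bundles}. Each bundle has $b$ vertices, all with lists of size $m$. A window
is \emph{busy} for the layer if at least $N/2$ bundles contain a vertex that is
recolored in the window.

We pass from one layer to the next using two rounds of gadgets. The first round
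multiplies the number of useful windows by $A$, but its tops have lists of size
$sm$. The second round brings the list size back to $m$.

\begin{lem}
\label{speed-lem}
Given a layer of width $N\ge m$, we can add $sBN$ gadgets, each with $\ell=m$, so
that the following holds. Every window that is busy for the layer contains $A$
disjoint windows $W$ such that, for all but at most $BN/2$ of the gadgets, some
vertex of the top is recolored in $W$.
\end{lem}

\begin{proof}
We choose the gadgets independently at random. For each gadget, pick an ordered
list of $sj$ distinct bundles uniformly. Let $Y_1$ be the union of the first $j$,
let $Y_2$ be the union of the next $j$, and so on. So $t=jb$. For each $i$ and each
$y\in Y_i$, let $f_y$ be an independent uniformly random bijection from $L(y)$ to
$P_i$.

Consider a pair $(\gamma,\gamma')$ of maps, each assigning to every vertex of the
layer a color from its list. There are $m^{2bN}$ such pairs. A bundle is
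\emph{active} if $\gamma$ and $\gamma'$ differ on it. The pair is \emph{relevant} if
at least $N/(4A)$ bundles are active. A gadget is \emph{good} for the pair if, for
each $i$,
\begin{enumerate}
\item[(i)] $Y_i$ contains an active bundle, and
\item[(ii)] the sets $\{f_y(\gamma(y)),f_y(\gamma'(y))\}$, for $y\in Y_i$, are
pairwise disjoint.
\end{enumerate}

Fix a relevant pair, a gadget, and an index $i$. Condition (i) fails with
probability at most $(1-1/(4A))^j\le e^{-j/(4A)}$. Two of the sets in (ii) meet with
probability at most $4/m$, so (ii) fails with probability at most $2j^2b^2/m$. By
\eqref{large-eq}, the gadget fails to be good with probability at most $m^{-1/3}$.
Hence the probability that at least $BN/2$ gadgets fail is at most
$2^{sBN}m^{-BN/6}$. Summing over all relevant pairs gives at most
\[
m^{2bN}\,2^{sBN}\,m^{-BN/6}=\left(2^{sB}/m\right)^N<1 .
\]
So we can fix the gadgets so that, for every relevant pair, all but at most $BN/2$
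of them are good.

Now consider a busy window. For each bundle that is recolored in it, mark the first
step of the window that recolors a vertex of that bundle. At least $N/2$ steps are
marked. So we can split the window into $A$ windows, each with at least
$\lfloor N/(2A)\rfloor\ge N/(4A)$ marked steps. Let $W$ be one of these. For each
vertex $y$ of the layer, let $\gamma(y)$ be its color at the start of $W$. Let
$\gamma'(y)$ be the first new color that $y$ receives in $W$, or let
$\gamma'(y):=\gamma(y)$ if there is none. The pair $(\gamma,\gamma')$ is relevant.

Take a gadget that is good for this pair, and fix $i$. By (i), some step of $W$
recolors a vertex of $Y_i$. The first such step recolors some $y$ from $\gamma(y)$
to $\gamma'(y)$, while each other $z\in Y_i$ still has color $\gamma(z)$. By (ii),
and since $f_y$ is injective, this step is tight for $Y_i$. This holds for every
$i$, so by Lemma~\ref{gadget-lem} some vertex of the top is recolored in $W$.
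\end{proof}

\begin{lem}
\label{layer-lem}
Given a layer of width $N\ge m$, we can add at most $(s+b)BkN$ vertices, keeping
surplus $s$ and lists of size at most $k$, so that the new vertices include a layer
of width $BN$ with the following property. Every window that is busy for the old
layer contains $A$ disjoint windows that are busy for the new layer.
\end{lem}

\begin{proof}
Add the $sBN$ gadgets from Lemma~\ref{speed-lem}, and divide them into $BN$
\emph{teams}, each of $s$ gadgets. Each vertex in the top of one of these gadgets has
a list of size $sm$. Partition this list into $2s^2$ \emph{blocks}, each of size
$m/(2s)$.

Consider a team, with tops $T_1,\ldots,T_s$. For each $i$, choose a vertex
$y_i\in T_i$ and two distinct blocks of $L(y_i)$. For every way to make these choices,
add a gadget with $\ell=m/s$ and $t=1$, where $Y_i:=\{y_i\}$ and $f_{y_i}$ is a
bijection from the union of the two chosen blocks to $P_i$. The tops of these new
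gadgets have lists of size $m$, and together they have exactly $b$ vertices. They form
the bundle of the new layer associated with this team. In all we have added at most
$sBN+bBN$ gadgets, each with at most $k$ vertices.

Suppose that a window $W$ recolors a vertex in each of $T_1,\ldots,T_s$. For each
$i$, choose a step of $W$ that recolors some $y_i\in T_i$, and choose two blocks of
$L(y_i)$ whose union contains both the old color and the new color. In the gadget
built for these choices, the $i$th chosen step is tight for $Y_i$. So, by
Lemma~\ref{gadget-lem}, the window $W$ recolors a vertex in the bundle of this team.

Now let $W$ be any of the $A$ windows given by Lemma~\ref{speed-lem}. At most $BN/2$
teams contain a gadget whose top is not recolored in $W$. So at least $BN/2$ bundles
of the new layer are recolored in $W$; that is, $W$ is busy for the new layer.
\end{proof}

The proofs of Lemmas~\ref{gadget-lem}--\ref{layer-lem} use only the constraints on
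the edges that they add. So their conclusions remain true when we later add more
vertices.

\subsection{Equalizing the Lists}
\label{padding-sec}

Two tasks remain. We must enlarge every list to size $k$, and we must force the first
layer to be busy. Ordinarily we would control lists by attaching vertices whose colors
cannot change. But with surplus $s$ no such vertices exist. Instead, we attach
vertices that can change, and look only at the steps before the first of them does.

\begin{lem}
\label{pad-lem}
Let $G'$ be an ordered graph with a cover $\H'$ of surplus $s$, whose lists have size
at most $k$. Let $X$ be a set of vertices whose lists have size less than $k$, and let
$\alpha'$ be an $\H'$-coloring. Suppose that every recoloring sequence that starts at
$\alpha'$ and recolors each vertex of $X$ has at least $D$ steps. Then some
$d$-degenerate graph $G$, with at most $d+dk|V(G')|$ vertices, has a $k$-fold cover
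$\H$ with $\diam(\R_{\H}(G))\ge D$.
\end{lem}

\begin{proof}
Begin with an independent set of \emph{roots} $r_1,\ldots,r_d$, each with list
$\{1,\ldots,k\}$. For each $i\in\{1,\ldots,d\}$ and each $c\in\{2,\ldots,k\}$, add a
copy $G_{i,c}$ of $G'$, along with its cover. Consider a vertex $v$ of $G_{i,c}$, with
list $L(v)$. Add $k-|L(v)|$ new colors to its list, and join $v$ to the same number of
roots. This is possible since $|L(v)|\ge s$. Let color $1$ at these roots block the
new colors of $v$, one for each root. If $v$ is a copy of a vertex in $X$, then choose
these roots to include $r_i$, and also let color $c$ at $r_i$ block $\alpha'(v)$ at
$v$. This defines $G$ and $\H$. If we order the roots first, then each other vertex
$v$ has at most $(|L(v)|-s)+(k-|L(v)|)=d$ earlier neighbors. So $G$ is $d$-degenerate.

Let $\alpha$ give color $1$ to every root and agree with $\alpha'$ on every copy. Let
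$\beta$ be any $\H$-coloring with $\beta(r_1)\ne1$. In a sequence from $\alpha$ to
$\beta$, suppose that the first step to recolor a root gives color $c$ to $r_i$.
Before this step all new colors are blocked. So the earlier steps within $G_{i,c}$
form a recoloring sequence for $\H'$ that starts at $\alpha'$. By the Observation, at
the end of that sequence no vertex $v\in X$ has color $\alpha'(v)$. So it recolors
each vertex of $X$, and thus has at least $D$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Start with a set $X$ of $bm$ isolated vertices, each with a list of size $m$. We view
$X$ as a layer of width $m$. Apply Lemma~\ref{layer-lem} a total of $h$ times, each
time to the newest layer. The resulting graph $G'$ has $O_s(d^2B^h)$ vertices. Let
$\alpha'$ be any coloring for its cover.

Consider a recoloring sequence that recolors each vertex of $X$. Its steps form a
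window that is busy for the first layer. By induction, this window contains $A^h$
disjoint windows that are busy for the last layer. So the sequence has at least $A^h$
steps. By Lemma~\ref{pad-lem}, there is a $d$-degenerate graph with at most $Cd^4B^h$
vertices, where $C$ depends only on $s$, and a $k$-fold cover whose recoloring graph
has diameter at least $A^h\ge d^{h/6}$.

Given a large $n$, take the largest $h$ with $Cd^4B^h\le n$, and add isolated vertices
until there are exactly $n$. The diameter is at least
\[
d^{h/6}\ \ge\ \left(\frac{n}{Cd^4B}\right)^{\log d/(6\log B)}
\ \ge\ n^{\log d/(7\log B)},
\]
where the last inequality holds when $n$ is large in terms of $d$. So we can take
$\varepsilon_s:=1/(7\log B)$.
\end{proof}

Since $\log B=O(s\log s)$, the proof gives $\varepsilon_s=\Omega(1/(s\log s))$. If we
let $d$ grow with $n$, then taking $h:=\lceil\log d\rceil$ gives graphs with diameter
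$n^{\Omega(\log n)}$, for each fixed $s$. The only place where we need more than list
coloring is the choice of the maps $f_y$. In particular, the random bijections in
Lemma~\ref{speed-lem} ensure that, however the inputs are colored, in most gadgets
they block distinct colors.

Our layers must grow in width, and so this method does not give an exponential bound.
We do not know whether, for each fixed $d$, every $(d+3)$-fold cover of a
$d$-degenerate graph has a recoloring graph of polynomial diameter. Nor do we know the
least $k$, as a function of $d$, for which all $k$-fold covers give linear diameter.
By Theorem~\ref{thm2} and the Key Lemma, it is at most $2d+2$, and it exceeds $d$ by
an amount that tends to infinity with $d$.

\end{document}
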